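\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\cost}{cost}
\allowdisplaybreaks

\title{Sharp ranges for the extremal functions of sparse minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(H)$ be the supremum of $|E(G)|/|V(G)|$ over all graphs $G$ with no $H$ minor. Hendrey, Norin and Wood~(2022) determined $c(H)$ asymptotically for $4$-colourable graphs $H$ in any family with strongly sublinear separators. We extend their formula to $8$-colourable graphs, which is best possible, and obtain a power-saving error term:
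\[
c(H)=\max\left\{\frac{|V(H)|}{2},\,|V(H)|-\alpha(H)\right\}+O\big(|V(H)|^{1-\gamma}\big).
\]
With no assumption on the chromatic number, we show that $c(H)$ is asymptotic to its fractional variant $c_f(H)$ for all $o(1)$-separable graphs of bounded density.

The same authors suggested that $c_f(H)$ always equals the lower bound given by Tur\'an graphs and complete bipartite graphs, and proved this when $c_f(H)>\frac23|V(H)|$. We disprove the conjecture and find its exact threshold: it holds when $c_f(H)>\frac47|V(H)|$, and $\frac47$ cannot be lowered. The conjectured value is always correct up to a factor of $\frac{64}{63}$.
\end{abstract}

\section{Introduction}

Write $\vv(G)$ and $\ee(G)$ for the numbers of vertices and edges of a graph $G$, and call $\dd(G):=\ee(G)/\vv(G)$ its \emph{density}. A graph $H$ is a \emph{minor} of $G$, written $H\preceq G$, if the vertices of $H$ can be represented by disjoint connected \emph{branch sets} in $G$ so that adjacent vertices have adjacent branch sets. For $\vv(H)\geq2$, the \emph{extremal function} of $H$ is
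\[
c(H):=\sup\{\dd(G) : H\not\preceq G\}.
\]

This number is finite by a theorem of Mader~\cite{Mader67}. For complete graphs it has order $t\sqrt{\log t}$ \cite{Kos84,Tho84}, and Thomason~\cite{Tho01} found the leading constant. Asymptotic formulas are also known for polynomially dense graphs~\cite{MT05} and for almost all graphs of large constant density~\cite{NRTW20,TW22}. In those cases the lower bounds come from random graphs.

The behaviour changes when $H$ has small separators. A family $\F$ has \emph{strongly sublinear separators} (is \emph{s.s.s.}) if it is closed under subgraphs and, for some $\beta<1$, every $G\in\F$ has a set of $O(\vv(G)^\beta)$ vertices whose deletion leaves components with at most $\frac23\vv(G)$ vertices. Proper minor-closed families are examples~\cite{AST90}. Let $\alpha_k(H)$ be the largest order of a $k$-colourable induced subgraph of $H$, and let $\tau(H):=\vv(H)-\alpha_1(H)$ be the vertex cover number.

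Haslegrave, Kim and Liu~\cite{HKL22} showed that $c(H)\leq \vv(H)-\frac12\alpha_2(H)+o(\vv(H))$ in such families. Hendrey, Norin and Wood~\cite[Theorem~1.1]{HNW22} proved that
\begin{equation}\label{e:old}
c(H)=(1+o_\F(1))\max\left(\frac{\vv(H)}2,\tau(H)\right)
\end{equation}
for $4$-colourable $H$ in an s.s.s.\ family $\F$, and that \eqref{e:old} can fail for $11$-colourable $H$. Our first result closes this gap and sharpens the error term.

\begin{thm}\label{t:eight}
For every s.s.s.\ family $\F$ there exists $\gamma>0$ such that every $H\in\F$ with $\chi(H)\leq8$ satisfies
\[
c(H)=\max\left(\frac{\vv(H)}2,\tau(H)\right)+O_\F\big(\vv(H)^{1-\gamma}\big).
\]
There is an s.s.s.\ family of $9$-colourable graphs for which even \eqref{e:old} fails.
\end{thm}

For instance, Theorem~\ref{t:eight} applies to all $K_7$-minor-free graphs, which are $8$-colourable~\cite{AG18}, and to all graphs of treewidth at most $7$. The counterexample has treewidth $8$.

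The proof of \eqref{e:old} goes through the \emph{fractional extremal function}
\[
c_f(H)=\lim_{k\to\infty}\frac{c(k\,H)}{k},
\]
where $k\,H$ consists of $k$ disjoint copies of $H$. It is shown in \cite[Theorem~2.1]{HNW22}, using the regularity lemma, that $c(H)=(1+o_\F(1))c_f(H)$ in every s.s.s.\ family. We prove this under a weaker hypothesis and with polynomial bounds. As in \cite{HKL22}, call $H$ \emph{$\delta$-separable} if one can delete at most $\delta\vv(H)$ vertices so that each remaining component has at most $\delta\vv(H)$ vertices.

\begin{thm}\label{t:sep}
For every integer $D\geq1$ and every $\eps\in(0,\frac12]$ there exists $\delta>0$ such that every $\delta$-separable graph $H$ with $\dd(H)\leq D$ satisfies
\[
c_f(H)-\tfrac32\leq c(H)\leq c_f(H)+\eps\,\vv(H).
\]
For $D$-degenerate $H$ one can take $\delta=\eps^{C}$, where $C$ depends only on $D$.
\end{thm}

Neither hypothesis can be dropped. Indeed $c_f(H)\leq\vv(H)$ always, whereas $c(H)/\vv(H)$ is large for almost all graphs of large constant density~\cite{NRTW20}, and also for the $\frac1k$-separable graph $k\,K_t$ when $t$ is large in terms of $k$.

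\begin{cor}\label{c:sss}
For every s.s.s.\ family $\F$ there exists $\gamma>0$ such that $c(H)=c_f(H)+O_\F(\vv(H)^{1-\gamma})$ for every $H\in\F$.
\end{cor}

To go beyond eight colours one therefore needs the value of $c_f(H)$. Complete bipartite graphs and Tur\'an graphs show that it is at least
\[
c_T(H):=\max\left(\tau(H),\ \sup_{k\geq3}\frac{k-1}{k}\Big(\vv(H)-\frac{\alpha_k(H)}2\Big)\right).
\]
Hendrey, Norin and Wood tentatively conjectured that $c_f(H)=c_T(H)$ for every graph $H$, and proved this when $c_f(H)>\frac23\vv(H)$ \cite[Theorem~2.4]{HNW22}. Since $c_T(H)\geq\frac12\vv(H)$, the ratios between $\frac12$ and $\frac23$ remained open. The next two theorems settle this whole interval.

\begin{thm}\label{t:range}
For every graph $H$,
\[
c_f(H)\leq\max\left(c_T(H),\tfrac47\vv(H)\right)\qquad\text{and}\qquad c_f(H)\leq\tfrac{64}{63}\,c_T(H).
\]
In particular, $c_f(H)=c_T(H)$ if $c_T(H)\geq\frac47\vv(H)$ or $c_f(H)>\frac47\vv(H)$.
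\end{thm}

\begin{thm}\label{t:counter}
For every rational $r\in[\frac12,\frac47)$ there is a graph $H$ with
\[
c_f(H)>c_T(H)=r\,\vv(H).
\]
Moreover, there is a graph $H'$ with $\vv(H')=\vv(H)$ and $\alpha_i(H')=\alpha_i(H)$ for all $i$, such that $c_f(H')=c_T(H')$.
\end{thm}

Thus no formula in terms of $\vv(H),\alpha_1(H),\alpha_2(H),\dots$ gives $c_f(H)$ in general. A formula valid for all graphs, in terms of minimum-cost colourings, appears in Section~\ref{s:prices}. Together with Corollary~\ref{c:sss}, Theorem~\ref{t:range} shows that $c_T(H)$ estimates $c(H)$ to within $1.6\%$ for every sufficiently large graph in an s.s.s.\ family.

Finally, we determine the largest asymptotic value of $c(H)/\vv(H)$ in an s.s.s.\ family. The following result was proved in \cite[Theorem~1.3]{HNW22} under the extra assumption $r_\F\geq\frac23$.

\begin{thm}\label{t:family}
Let $\F$ be an s.s.s.\ family containing arbitrarily large graphs. Let $r_\F$ be the supremum of $\tau(J)/\vv(J)$ over the non-null graphs $J$ with $k\,J\in\F$ for all $k$. Then
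\[
\lim_{h\to\infty}\ \max_{H\in\F,\ \vv(H)=h}\frac{c(H)}{h}=\max\left(\tfrac12,r_\F\right).
\]
\end{thm}

We do not determine the best constant in place of $\frac{64}{63}$, nor the true order of the error in Corollary~\ref{c:sss}.

Section~\ref{s:prices} introduces the colouring formula. Sections~\ref{s:eight}--\ref{s:counter} analyse it and prove Theorems~\ref{t:eight} and \ref{t:range}--\ref{t:family}. Sections~\ref{s:dense} and~\ref{s:connect} contain the embedding argument behind Theorem~\ref{t:sep}, and do not depend on Sections~\ref{s:eight}--\ref{s:counter}.

\subsection{Notation}

We write $[n]:=\{1,\dots,n\}$. The minimum degree and the connectivity of $G$ are $\delta(G)$ and $\kappa(G)$. A graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours. An \emph{ordered $j$-clique} is a sequence of $j$ pairwise adjacent vertices.

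\section{From weight vectors to prices}\label{s:prices}

A \emph{price vector} is a vector $x=(x_1,\dots,x_n)$ with $n\geq2$ and $0\leq x_1\leq\dots\leq x_n$. We always put $x_0:=x_1+x_2$. A \emph{partial $n$-colouring} of $H$ is a map $\phi:V(H)\to\{0\}\cup[n]$ such that $\phi^{-1}(i)$ is independent for each $i\in[n]$. Vertices mapped to $0$ are \emph{uncoloured}; in a minor they will be obtained by contracting an edge. Define
\[
\cost_H(x):=\min_\phi\sum_{v\in V(H)}x_{\phi(v)},
\]
where $\phi$ ranges over the partial $n$-colourings of $H$. The cost is additive over components and does not increase on passing to a subgraph.

A \emph{weight vector} is a vector $w=(w_1,\dots,w_n)$ with $n\geq2$, $w_1\geq\dots\geq w_n>0$ and $\sum_iw_i=1$. Put $q:=\sum_iw_i^2$ and define $p=p(w)$ by
\[
p_i:=1+q-2w_i\qquad(i\in[n]).
\]
Since $w_1^2\leq q\leq w_1$, this is a price vector, and
\begin{equation}\label{e:basic}
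\sum_{i=1}^nw_ip_i=1-q,\qquad p_1+p_i\leq2\quad(i\in[n]).
\end{equation}
Now let
\[
c_*(H):=\frac12\sup_w\,\cost_H(p(w)),
\]
where the supremum is over weight vectors of all lengths. Then $c_*(k\,H)=k\,c_*(H)$, and $c_*(H)\leq\vv(H)$ by \eqref{e:basic}. Prices correspond to the dual variables of the packing problem studied in \cite[Sections~3 and~4]{HNW22}, and the rounding in the next proof comes from \cite[Lemma~3.4]{HNW22}.

\begin{lem}\label{l:lower}
Every graph $H$ satisfies $\max(\frac12\vv(H),\tau(H))\leq c_T(H)\leq c_*(H)$. If $\vv(H)\geq2$, then $c(H)\geq c_*(H)-\frac32$.
\end{lem}

\begin{proof}
For the first inequality, let $k\to\infty$ in the definition of $c_T$. If $w$ is uniform of length $k$, then every $p_i$ equals $\frac{k-1}k$, and the cost is $\frac{k-1}k(2\vv(H)-\alpha_k(H))$. If $w=(1-\eta,\eta)$, then the cost is at least $\tau(H)p_2=2\tau(H)(1-\eta)^2$. Hence $c_T(H)\leq c_*(H)$.

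Let $w$ be a weight vector and $P:=\cost_H(p(w))$. We show that $c(H)\geq(P-3)/2$, and may assume $P>1$. Let $N\geq1$ be the largest integer with $N(1-q)<P$. Define integers $N_i\geq0$ by $\sum_{j\geq i}N_j=\lfloor N\sum_{j\geq i}w_j\rfloor$. Let $G$ be the complete multipartite graph with parts of sizes $N_1,\dots,N_n$, and give each vertex of the $i$th part the price $p_i$. As the $p_i$ are non-decreasing, the total price is at most $N\sum_iw_ip_i<P$.

Suppose that $H\preceq G$. Give $v\in V(H)$ colour $i$ if its branch set is a single vertex of the $i$th part, and leave it uncoloured otherwise. This is a partial colouring. The branch set of an uncoloured vertex meets two parts, so it has price at least $p_0$. The total price is thus at least $P$, a contradiction.

Finally, $N_i\leq Nw_i+1$ gives $\sum_iN_i^2\leq N+N\sum_iN_iw_i\leq N^2q+2N$. Therefore
\[
c(H)\geq\dd(G)=\frac{N^2-\sum_iN_i^2}{2N}\geq\frac{N(1-q)-2}{2}\geq\frac{P-3}2.\qedhere
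\]
\end{proof}

The matching upper bound is proved in Sections~\ref{s:dense} and~\ref{s:connect}.

\begin{thm}\label{t:upper}
For every integer $D\geq1$ and every $\eps\in(0,\frac12]$ there exists $\delta>0$ such that $c(H)\leq c_*(H)+\eps\,\vv(H)$ for every $\delta$-separable graph $H$ with $\dd(H)\leq D$. For $D$-degenerate $H$ one can take $\delta=\eps^C$ with $C=C(D)$.
\end{thm}

Apply Lemma~\ref{l:lower} and Theorem~\ref{t:upper} to $k\,H$ and let $k\to\infty$. We obtain, for every graph $H$,
\begin{equation}\label{e:formula}
c_f(H)=c_*(H).
\end{equation}
Theorem~\ref{t:sep} follows at once.

\begin{proof}[Proof of Corollary~\ref{c:sss}]
Graphs in $\F$ have bounded density~\cite{DN16}, so they are $D$-degenerate for some $D$. We may assume $\beta\geq0$. Let $H\in\F$ have $h$ vertices, with $h$ large, and put $\delta:=h^{-(1-\beta)/3}$. In successive rounds, delete a separator from each component that has more than $\delta h$ vertices. There are $O(\log h)$ rounds, and each treats at most $1/\delta$ components. So we delete $O(\delta^{-1}h^\beta\log h)=o(\delta h)$ vertices, and $H$ is $\delta$-separable. Now use Theorem~\ref{t:sep} with $\eps=\delta^{1/C}$.
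\end{proof}

\section{Proofs of Theorems~\ref{t:eight} and~\ref{t:family}}\label{s:eight}

In this section and the next, $H$ is a non-null graph on $h$ vertices, $c\geq\max(\frac h2,\tau(H))$ is a real number, and $w$ is a weight vector of length $n$ with prices $p=p(w)$. Put
\[
E:=\frac{\cost_H(p)}{2c}-1,\qquad \mu:=\frac{w_1+w_2}2,\qquad\text{so that}\qquad p_0=2+2q-4\mu.
\]
To prove $c_f(H)\leq c$ we must show that $E\leq0$ for every $w$. Let $y_j:=\min(p_j,p_0)$ for $j\in[n]$, and $y_j:=p_0$ for $j>n$. This sequence is non-decreasing, with $y_1=p_1$ and $y_2=p_2$. Our estimates come from colouring two sets with consecutive blocks of colours.

\begin{lem}\label{l:blocks}
Let $A,A'\subseteq V(H)$ induce a $k$-colourable and an $m$-colourable graph, respectively. Let $Y$ be the mean of $y_1,\dots,y_k$, and $Y'$ the mean of $y_{k+1},\dots,y_{k+m}$. For all reals $a\leq|A|$ and $a'\leq|A\cup A'|$,
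\[
\cost_H(p)\leq aY+(a'-a)Y'+(h-a')p_0.
\]
\end{lem}

\begin{proof}
Assign the colours $1,\dots,k$ to the colour classes of $A$ in uniformly random order. Do the same with the colours $k+1,\dots,k+m$ on $A'\setminus A$. Uncolour every vertex whose colour $j$ satisfies $j>n$ or $p_j>p_0$. The expected cost is
\[
hp_0-|A\cup A'|(p_0-Y')-|A|(Y'-Y),
\]
and the lemma follows since $Y\leq Y'\leq p_0$.
\end{proof}

\begin{lem}\label{l:first}
Suppose that $E>0$. Then $w_1<\frac13$, $n\geq4$ and $\frac1n\leq q\leq\mu$. Suppose further that $0\leq b\leq\frac12$, and that some maximum independent set together with $n-1$ other independent sets covers at least $2h-2c(1+b)$ vertices. Then
\begin{equation}\label{e:first}
E\leq b(1-3\mu)-\frac{(1-2b)(1-\mu)}{n-1}.
\end{equation}
\end{lem}

\begin{proof}
Giving colour $1$ to a maximum independent set shows that $\cost_H(p)\leq hp_1+\tau(H)p_2\leq c(2p_1+p_2)$. Since $q\leq w_1^2+(1-w_1)w_2$,
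\[
2E\leq1+3q-4w_1-2w_2\leq(1-3w_1)(1-w_1+w_2).
\]
Hence $w_1<\frac13$, so $n\geq4$ and $\frac1n\leq q\leq w_1^2+(1-w_1)w_2\leq\mu$.

Apply Lemma~\ref{l:blocks} with $k=1$, $m=n-1$, $a=h-c$ and $a'=2h-2c(1+b)$. In the resulting bound the coefficient of $h$ is $p_1+Y'-p_0\geq0$, so we may replace $h$ by $2c$. This gives
\[
1+E\leq\tfrac12p_1+(\tfrac12-b)Y'+bp_0 .
\]
As $Y'\leq1+q-\frac{2(1-w_1)}{n-1}$, we obtain
\[
E\leq b+(1+b)q-4b\mu-w_1-\frac{(1-2b)(1-w_1)}{n-1}.
\]
The right side increases with $q$ and decreases with $w_1$. Since $q\leq\mu\leq w_1$, replacing both by $\mu$ yields \eqref{e:first}.
\end{proof}

\begin{cor}\label{c:nested}
Suppose that for every $n\geq4$, some maximum independent set together with $n-1$ other independent sets misses at most $u_n$ vertices, where $(n-1)(h+u_n)\leq2cn$. Then $c_f(H)\leq c$.
\end{cor}

\begin{proof}
If $E>0$, then \eqref{e:first} applies with $b=\frac1{n-1}$ and gives $E\leq\frac{2(1-n\mu)}{(n-1)^2}\leq0$, a contradiction.
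\end{proof}

\begin{thm}\label{t:feight}
If $\chi(H)\leq8$, then $c_f(H)=\max(\frac12\vv(H),\tau(H))$.
\end{thm}

\begin{proof}
Let $c:=\max(\frac h2,\tau(H))$. Delete a maximum independent set, colour the remaining $\tau(H)$ vertices with eight colours, and take the $n-1$ largest classes. In Corollary~\ref{c:nested} we may thus use $u_n=0$ for $n\geq9$, and $u_n=\frac{9-n}8c$ for $n\leq8$. In the latter case,
\[
(n-1)(h+u_n)\leq\frac{(n-1)(25-n)}8\,c=2cn-\frac{(n-5)^2}8\,c\leq2cn.
\]
So $c_f(H)\leq c$, and Lemma~\ref{l:lower} gives the reverse inequality.
\end{proof}

\begin{example}\label{x:nine}
Let $J$ consist of a clique $\{a_1,\dots,a_9\}$ and an independent set $\{b_1,\dots,b_9\}$, with $a_i$ adjacent to $b_j$ exactly when $i\neq j$. Then $J$ is chordal with clique number $9$, so it is $9$-colourable and has treewidth $8$. It has a perfect matching, so $\tau(J)=9=\frac12\vv(J)$.

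A $5$-colourable induced subgraph contains at most five of the $a_i$. If it contains at most four, it has at most $13$ vertices. If it contains five, then it can contain $b_j$ only if it contains $a_j$, so it has at most $10$ vertices. Hence $c_f(J)\geq\frac45(18-\frac{13}2)=\frac{46}{45}\cdot9$. So \eqref{e:old} fails in the s.s.s.\ family of all subgraphs of the graphs $k\,J$.
\end{example}

Theorem~\ref{t:eight} follows from Corollary~\ref{c:sss}, Theorem~\ref{t:feight} and Example~\ref{x:nine}.

\begin{proof}[Proof of Theorem~\ref{t:family}]
Let $\mathcal N$ be the set of non-null graphs $H$ with $k\,H\in\F$ for all $k$, and let $r:=\max(\frac12,r_\F)$. By \cite[Theorem~8.1]{HNW22}, the limit exists and equals $\sup_{H\in\mathcal N}c_f(H)/\vv(H)$. This is at least $r$ by Lemma~\ref{l:lower}.

Let $H\in\mathcal N$. Every subgraph $J$ of $H$ has $\tau(J)\leq r\,\vv(J)$. So removing $n$ maximum independent sets in succession leaves at most $r^nh$ vertices. The inequality $(n-1)(1+r^n)\leq2rn$ holds at $r=\frac12$ and at $r=1$, and hence between them by convexity. Corollary~\ref{c:nested} with $c=rh$ now gives $c_f(H)\leq rh$.
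\end{proof}

\section{Proof of Theorem~\ref{t:range}}\label{s:range}

We keep the notation of Section~\ref{s:eight}. In the next three lemmas we assume that
\begin{equation}\label{e:assume}
c\geq c_T(H)\qquad\text{and}\qquad E>0.
\end{equation}
In particular, $\alpha_k(H)\geq2h-\frac{2ck}{k-1}$ for every $k\geq3$. For $2\leq k\leq n$ put
\[
W_k:=\sum_{j=1}^kw_j,\qquad g_k:=\mu-\frac{W_k}k\geq0,\qquad S_k:=\frac1{4k-2}\sum_{j=k+1}^{3k}(p_0-y_j)\geq0.
\]

\begin{lem}\label{l:second}
If $4\leq k\leq n$, $1\leq\sigma\leq\frac87$ and $\sigma h\leq2c$, then
\begin{equation}\label{e:second}
(k-1)E\leq1+kq-2W_k-4\Big(k-\frac{k-1}\sigma\Big)g_k-S_k.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:blocks} with $m=2k$ to sets of sizes $\alpha_k(H)$ and $\alpha_{2k}(H)$, taking $a=2h-\frac{2ck}{k-1}$ and $a'=2h-\frac{4ck}{2k-1}$. Since $(a'-a)(p_0-Y')=\frac{2cS_k}{k-1}$, we get
\[
\cost_H(p)\leq aY+(h-a)p_0-\frac{2cS_k}{k-1}.
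\]
The coefficient of $h$ is $2Y-p_0\geq0$, so we may replace $h$ by $2c/\sigma$. Thus
\[
1+E\leq\Big(\frac2\sigma-\frac k{k-1}\Big)Y+\Big(\frac k{k-1}-\frac1\sigma\Big)p_0-\frac{S_k}{k-1}.
\]
The coefficient of $Y$ is positive, so we may replace $Y$ by its upper bound $\bar Y:=1+q-2W_k/k$. Substituting $p_0=2\bar Y-4g_k$ gives \eqref{e:second}.
\end{proof}

\begin{lem}\label{l:approx}
We have $\mu<\frac3{2n+1}$, $n\geq5$ and $E\leq\frac1{63}$. Moreover, $y_j=p_j$ and $p_0-p_j>1-\frac6n$ for all $j\in[n]$.
\end{lem}

\begin{proof}
By the lower bound on $\alpha_{n-1}(H)$, inequality \eqref{e:first} applies with $b=\frac1{n-2}$. It gives
\[
(n-1)(n-2)E\leq3-(2n+1)\mu=\frac{n-1}n-(2n+1)g_n,
\]
which proves the bound on $\mu$. Next, \eqref{e:second} with $k=n$ and $\sigma=1$ gives, since $q\leq\mu$,
\[
(n-1)E\leq nq-1-4g_n\leq(n-4)g_n.
\]
Add $n-4$ times the first inequality to $2n+1$ times the second. The result is
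\[
E\leq\frac{n-4}{n(n^2-4n+9)}.
\]
Hence $n\geq5$. Also $E\leq\frac1{63}$, because $n(n^2-4n+9)-63(n-4)=(n-6)(n^2+2n-42)\geq0$ for all integers $n\geq5$. Finally,
\[
p_0-p_j\geq1+q-4\mu>1+\frac1n-\frac{12}{2n+1}>\max\Big(0,1-\frac6n\Big).\qedhere
\]
\end{proof}

The next lemma chooses the number of colours in the first block. It is the source of the constant $\frac47$.

\begin{lem}\label{l:choice}
There exists $k$ with $5\leq k\leq n$ such that $1+kq-2W_k\leq\frac{k+7}2g_k+S_k$.
\end{lem}

\begin{proof}
Let $k\leq n$ be largest such that $U:=W_k-kw_k\leq\frac{k+7}{2k}$. Then $k\geq\min(n,7)\geq5$. Put
\[
T:=1-W_k,\qquad Q:=\sum_{j>k}w_j^2,\qquad V:=\sum_{j\leq k}\Big(w_j-\frac{W_k}k\Big)^2,
\]
so that $1+kq-2W_k=kV+T^2+kQ$. We show that $kV\leq\frac{k+7}2g_k$ and $T^2+kQ\leq S_k$.

For $j\leq k$ let $u_j:=w_j-w_k\geq0$. These numbers sum to $U$, and
\[
V=\sum_{j\leq k}u_j\Big(w_j-\frac{W_k}k\Big)\leq u_1w_1+(U-u_1)w_2-\frac{UW_k}k=Ug_k+\Big(u_1-\frac U2\Big)(w_1-w_2).
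\]
Also $g_k\geq(\frac12-\frac1k)(w_1-w_2)\geq\frac14(w_1-w_2)$. Therefore
\[
V\leq\max(U,4u_1-U)\,g_k\leq\max(U,3w_1)\,g_k.
\]
For the first claim it now suffices that $3w_1\leq\frac{n+7}{2n}$. If $n\leq7$, this holds because $w_1<\frac13$. If $n>7$, then $w_2\geq\frac{1-w_1}{n-1}>\frac2{3n}$, and so $3w_1=6\mu-3w_2<\frac9n-\frac2n\leq\frac{n+7}{2n}$.

The second claim is trivial if $k=n$, so let $k<n$. By maximality, $W_k-kw_{k+1}>\frac{k+8}{2k+2}$. Equivalently,
\[
\eta:=T+kw_{k+1}<\frac{k-6}{2k+2}.
\]
Let $\ell:=\min(k,n-k)$. Since $T\leq\eta$ and $T\leq(n-k)w_{k+1}\leq\frac{n-k}k\eta$, we have $T\leq\ell\eta/k$. As $Q\leq Tw_{k+1}$, it follows that $T^2+kQ\leq T\eta\leq\ell\eta^2/k$. On the other hand, for $k<j\leq k+\ell$, Lemma~\ref{l:approx} gives
\[
p_0-y_j>1-\frac6{k+1}\geq2\eta\geq4\eta^2.
\]
Hence $S_k\geq\ell\eta^2/k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
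With $c=c_T(H)$, Lemma~\ref{l:approx} shows that $E\leq\frac1{63}$ for every $w$. So $c_f(H)\leq\frac{64}{63}c_T(H)$.

Now let $c=\max(c_T(H),\frac47h)$, and suppose that $E>0$ for some $w$. We may use $\sigma=\frac87$ in \eqref{e:second}, and then $4(k-\frac{k-1}\sigma)=\frac{k+7}2$. For the $k$ of Lemma~\ref{l:choice} we get $E\leq0$, a contradiction.
\end{proof}

A variant of this argument will handle the graph $H'$ in Theorem~\ref{t:counter}.

\begin{lem}\label{l:bigclass}
Suppose that for every $k\geq5$ some partial $k$-colouring of $H$ has $\alpha_k(H)$ coloured vertices, at least $\frac34h$ of which have the same colour. Then $c_f(H)=c_T(H)$.
\end{lem}

\begin{proof}
Let $c=c_T(H)\leq h$, suppose that $E>0$, and take $k$ from Lemma~\ref{l:choice}. In the proof of Lemma~\ref{l:second}, let $A$ be the set of coloured vertices of the given colouring. Modify the random colouring of Lemma~\ref{l:blocks} by giving the large class colour $1$ and permuting only the other $k-1$ classes of $A$. Let $n_1$ be the size of the large class, and $n'\leq h/4$ the mean size of the others. Since $y_j=p_j$ for $j\leq k$, the expected cost drops by
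\[
(n_1-n')(Y-p_1)\geq\frac h2\cdot2\Big(w_1-\frac{W_k}k\Big)\geq c\,g_k.
\]
So in \eqref{e:second} with $\sigma=1$, the coefficient $4$ of $g_k$ improves to $4+\frac{k-1}2=\frac{k+7}2$. Again $E\leq0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:counter}}\label{s:counter}

We construct a graph in which every nearly optimal partial $(k+1)$-colouring must use all its colours heavily. Shrinking one part of a Tur\'an graph then gives a better lower bound than $c_T$.

\paragraph{Construction.}
Let $s:=2r\in[1,\frac87)$. Let $b$ be a sufficiently large integer, and put
\[
a:=3b-1,\qquad k:=ab,\qquad n:=k+1,\qquad m:=b(a+b),\qquad N:=a(a+b).
\]
Then $\frac1m+\frac1N=\frac1k$ and $n\leq m\leq N\leq4k-2$. Also $k/m\to\frac34$ as $b\to\infty$. Put
\[
\xi:=\frac s{k-1},\qquad\lambda:=2-s-2\xi.
\]
Let $h$ be a sufficiently divisible positive integer. We define a bipartite multigraph $\Gamma$ with $h$ edges. The \emph{mass} of a set of edges is its size divided by $h$. Take vertices $x_0,\dots,x_{k-1}$, $z_1,\dots,z_N$ and $z'_1,\dots,z'_N$, and the following edges:
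\begin{itemize}
\item mass $\lambda$, called the \emph{bulk}, spread equally over the pairs $x_0z_j$ with $j\in[n]$;
\item mass $\xi$ spread equally over the pairs $x_iz_j$ with $i\in[k-1]$ and $j\in[m]$;
\item mass $\xi$ spread equally over the pairs $z'_jz_j$ with $j\in[N]$;
\item a matching of mass $s-1$ on new vertices.
\end{itemize}
Outside the bulk, the mass incident with $x_i$ is $\frac\xi{k-1}$ for $i\in[k-1]$, the mass incident with $z_j$ is $\frac\xi k$ for $j\in[m]$, and the mass incident with any other vertex is at most $\frac\xi N$.

Let $H$ have vertex set $E(\Gamma)$, two edges being adjacent when they have no common end. As $\Gamma$ is bipartite, a set is independent in $H$ exactly when its members have a common end. So $\alpha_i(H)/h$ is the largest mass covered by $i$ vertices of $\Gamma$.

\begin{lem}\label{l:ct}
$c_T(H)\leq rh$.
\end{lem}

\begin{proof}
The bulk is independent in $H$, so $\tau(H)/h\leq s-1+2\xi\leq r$ for large $b$. Put $f(i):=2-s-\alpha_i(H)/h$. It remains to show that $f(i)\leq\frac s{i-1}=\frac{k-1}{i-1}\xi$ for all $i\geq3$. There are three ranges.
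\begin{itemize}
\item If $i\leq k$, then $x_0,\dots,x_{i-1}$ give $f(i)\leq\frac{2k-1-i}{k-1}\xi$, and $(2k-1-i)(i-1)\leq(k-1)^2$.
\item If $n\leq i\leq m$, then $z_1,\dots,z_i$ give $f(i)\leq\frac{2k-i}k\xi$, and $(2k-i)(i-1)\leq k(k-1)$.
\item If $m\leq i\leq N$, then $z_1,\dots,z_i$ give $f(i)\leq(1-\frac iN)\xi\leq\frac{4k-2-i}{4k-2}\xi$, and $(4k-2-i)(i-1)\leq(4k-2)(k-1)$.
\end{itemize}
Each product bound holds because the two factors are integers with a fixed sum. For $i>N$ we have $f(i)\leq0$.
\end{proof}

The set $P_0:=\{z_1,\dots,z_n\}$ covers mass $\lambda+\xi+\frac\xi k=2-\frac{sn}k$. Every other set of $n$ vertices does noticeably worse.

\begin{lem}\label{l:gap}
Every set $P\neq P_0$ of $n$ vertices of $\Gamma$ covers mass at most $\lambda+\xi+\frac\xi N=2-\frac{sn}k-\frac\xi m$.
\end{lem}

\begin{proof}
If $x_0\notin P$, then $P$ misses the bulk edges at some $z_j$. So it covers at most $\lambda-\frac\lambda n+\frac{n\xi}{k-1}$, which is at most $\lambda+\xi$ for large $b$.

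Suppose that $x_0\in P$, and that $P$ contains $i$ of $x_1,\dots,x_{k-1}$ and $j\leq k-i$ of $z_1,\dots,z_m$. The mass covered outside the bulk, divided by $\xi$, is at most
\[
\frac i{k-1}+\frac jm\Big(1-\frac i{k-1}\Big)+\frac{k-i}N
\leq\frac i{k-1}+\frac{(k-i)(k-1-i)}{m(k-1)}+\frac{k-i}N.
\]
The right side is convex in $i$. It equals $1$ at $i=0$, and $1+\frac1N$ at $i=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Lemma~\ref{l:gap} shows that $\alpha_n(H)/h=2-\frac{sn}k$. With Lemma~\ref{l:ct}, this gives $c_T(H)=rh$.

Since $s<\frac87$, we can fix $u$, independently of $b$, with $\frac{4(s-1)}s<u<\frac12$. Let $w:=\frac1{n-u}(1,\dots,1,1-u)$, a weight vector of length $n$. As $b\to\infty$, its prices satisfy
\[
p_1=\dots=p_k=1-\frac{n-u^2}{(n-u)^2}=\frac kn-\frac{u(2-u)+o(1)}{k^2},\qquad p_n=p_1+\frac{2u}{n-u}\leq2p_1=p_0.
\]
Consider a partial $n$-colouring of $H$. For each colour choose a \emph{centre}, that is, a vertex of $\Gamma$ incident with all edges of that colour. Every edge of $\Gamma$ pays at least $p_1$, and every edge not covered by the centres pays $2p_1$.

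If the set of centres is not $P_0$, then it lies in an $n$-set other than $P_0$. By Lemma~\ref{l:gap}, the cost divided by $h$ is at least
\[
p_1\Big(\frac{sn}k+\frac\xi m\Big)=s+\frac{s\big(\frac34-u(2-u)\big)+o(1)}{k^2}.
\]
If the set of centres is $P_0$, then each bulk edge at the centre of colour $n$ has colour $n$ or is uncoloured, and so pays at least $p_n$. The cost divided by $h$ is then at least
\[
p_1\frac{sn}k+(p_n-p_1)\frac\lambda n=s+\frac{u\big(su-4(s-1)\big)+o(1)}{k^2}.
\]
By the choice of $u$, both quantities exceed $s$ for large $b$. Hence $c_f(H)>rh$.

To construct $H'$, redistribute the bulk so that each of $x_0z_2,\dots,x_0z_n$ has mass $\frac\xi{k-1}$ and $x_0z_1$ has the rest, which is at least $\frac34$ for large $b$. Call the result $\Gamma'$, and define $H'$ from $\Gamma'$ as before.

In either multigraph, a non-empty vertex set that does not cover the bulk misses bulk mass at least $\frac\xi{k-1}$. Exchanging any one of its vertices for $x_0$ therefore does not decrease the covered mass. So $\alpha_i(H)$ and $\alpha_i(H')$ are attained by sets covering the bulk, and hence are equal. Such a set contains $x_0$ or $z_1$, so it yields an optimal partial colouring of $H'$ with a class of size at least $\frac34h$. By Lemma~\ref{l:bigclass}, $c_f(H')=c_T(H')$.
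\end{proof}

\section{Embedding in dense graphs}\label{s:dense}

We turn to Theorem~\ref{t:upper}. Let $G$ have $N$ vertices, density $d$ and minimum degree at least $d$. Give each vertex $y$ the price
\[
\pi(y):=\frac{2(\deg y-d)}N\in[0,2].
\]
For $Z\subsetneq V(G)$ write $\pi(Z):=\sum_{y\in Z}\pi(y)$. Since $\ee(G-Z)\geq dN-\sum_{y\in Z}\deg y$,
\begin{equation}\label{e:drop}
\dd(G-Z)\geq d-\frac N{N-|Z|}\cdot\frac{\pi(Z)}2.
\end{equation}
We embed $H$ in small pieces, each at nearly its minimum cost, and use \eqref{e:drop} to control the density of what remains.

For integers $D\geq1$ and $K\geq2$, let $\X$ be the set of price vectors of length at most $D+2$ whose entries are multiples of $\frac1K$ in $[0,4]$. Thus $|\X|\leq(D+1)(4K+1)^{D+2}$. For $x\in\X$ of length $j$, an \emph{$x$-clique} is an ordered $j$-clique $(y_1,\dots,y_j)$ with $\pi(y_i)\leq x_i$ for all $i$. The first lemma combines random sampling with the symmetrisation argument of Motzkin and Straus~\cite{MS65}.

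\begin{lem}\label{l:cliques}
For every $D$ there exists $C_0$ such that the following holds for all $K\geq2$. Let $H$ be $D$-degenerate, and let $G$ be as above with $d\geq N/K^2$. Then there exists $x\in\X$, of length $j$ say, such that $G$ has at least $K^{-C_0}N^j$ $x$-cliques and
\begin{equation}\label{e:cheap}
\cost_H(x)\leq2c_*(H)+\frac{8\vv(H)}K.
\end{equation}
\end{lem}

\begin{proof}
Let $M:=K^3$ and $\pi'(y):=(1-\frac1K)\pi(y)+\frac{2d}{KN}$. Both $\pi$ and $\pi'$ have mean $\frac{2d}N\leq1$. Also $\pi'\geq\frac2M$ and $\pi\leq\pi'+\frac2K$. For a probability distribution $w$ on $V(G)$, define
\[
F(w):=1+\sum_y\pi'(y)w_y-2\sum_{yz\in E(G)}w_yw_z\geq0.
\]
Sample $M$ vertices independently and uniformly, and let $\hat w$ be their empirical distribution. Then $\mathbb EF(\hat w)=1+\frac{2d}{NM}\leq1+\frac1M$. By Markov's inequality, $F(\hat w)<1+\frac2M$ with probability at least $\frac1{M+2}$. We claim that in this event the sample contains an $x$-clique for some $x\in\X$ satisfying \eqref{e:cheap}.

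Among the distributions supported on the sample, choose a minimiser $w$ of $F$ with smallest support. Moving weight between two non-adjacent vertices changes $F$ linearly, so the support is a clique $y_1,\dots,y_n$. Order it so that the weights satisfy $w_1\geq\dots\geq w_n$. We have $n\geq2$, since $F\geq1+\frac2M$ at a single vertex.

On this clique $F(w)=\sum_i\pi'(y_i)w_i+q$. By minimality, $\pi'(y_i)+2w_i$ does not depend on $i$. Averaging with weights $w_i$ shows that it equals $F(w)+q$. Hence $\pi'(y_i)<p_i+\frac2M$, where $p=p(w)$, and so $\pi(y_i)\leq p_i+\frac3K$.

Let $j:=\min(n,D+2)$. Then $\cost_H(p_1,\dots,p_j)\leq2c_*(H)$. This holds by definition if $j=n$. Otherwise, give a maximum independent set colour $1$, and colour the rest of $H$ with the other $D+1$ colours. By \eqref{e:basic} and Lemma~\ref{l:lower}, the cost is at most
\[
(\vv(H)-\tau(H))p_1+\tau(H)p_j\leq\max\big(\tfrac12\vv(H),\tau(H)\big)(p_1+p_j)\leq2c_*(H).
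\]
For $i\in[j]$, obtain $x_i$ by rounding $p_i+\frac3K$ up to a multiple of $\frac1K$. Then $x\in\X$ satisfies \eqref{e:cheap}, and the claim follows.

If a proportion $\rho$ of all $j$-tuples are $x$-cliques, then the sample contains one with probability at most $M^j\rho$. So some $x$ satisfying \eqref{e:cheap} has $1/\rho\leq(M+2)M^{D+2}|\X|\leq K^{C_0}$.
\end{proof}

Next we embed almost all of a degenerate graph using a given family of cliques. The proof combines dependent random choice (see \cite{FS11}) with a random greedy embedding. Lee~\cite{Lee17} and Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} used this combination to embed entire degenerate graphs and hypergraphs. Here a few vertices may fail, which permits a short argument.

\begin{lem}\label{l:embed}
Let $D\geq1$, $j\geq2$ and $t:=D+1$. Let $\rho,\theta>0$ satisfy $\eta:=2^Djt\,\theta\rho^{-t^j}<1$. Let $\mathcal E$ be a set of at least $\rho N^j$ ordered $j$-cliques in an $N$-vertex graph $G$, and let $V_i$ be the set of their $i$th entries. Let $J$ be a $D$-degenerate graph with $\vv(J)\leq\theta N/2$ and a proper colouring $\phi:V(J)\to[j]$. Then there is an injection $f:V(J)\to V(G)$ with $f(v)\in V_{\phi(v)}$ for all $v$, and a set $S$ of at most $\eta\,\vv(J)$ vertices of $J$, such that $f$ maps the edges of $J-S$ to edges of $G$.
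\end{lem}

\begin{proof}
A \emph{box} is a tuple $(T_1,\dots,T_j)$ of sequences in $V(G)^t$ such that every choice of one entry from each $T_i$ gives a member of $\mathcal E$. Applying Jensen's inequality once in each coordinate shows that there are at least $\rho^{t^j}N^{jt}$ boxes. Choose one uniformly at random.

Let $U_i\subseteq V_i$ consist of the vertices which, placed in position $i$, extend every choice of entries from the other $T_{i'}$ to a member of $\mathcal E$. Every entry of $T_i$ lies in $U_i$ and is adjacent to all of $\bigcup_{i'\neq i}U_{i'}$. Call a pair $(i,Q)$ \emph{bad} if $Q$ is a sequence of at most $D$ vertices of $\bigcup_{i'\neq i}U_{i'}$ with fewer than $\theta N$ common neighbours in $U_i$. Give such a pair the weight $(\theta N)^{-|Q|}$.

Fix $i$ and $0\leq\ell\leq D$, and count the choices of a box and a bad pair $(i,Q)$ with $|Q|=\ell$. There are at most $N^{(j-1)t+\ell}$ choices for $Q$ and the $T_{i'}$ with $i'\neq i$. These determine $U_i$. The entries of $T_i$ must be common neighbours of $Q$ in $U_i$, which leaves at most $(\theta N)^t$ choices. So the expected weight of these bad pairs is at most $\theta^{t-\ell}\rho^{-t^j}\leq\theta\rho^{-t^j}$. We can therefore fix a box whose bad pairs have total weight at most $2^{-D}\eta<1$. In particular, no bad pair has $Q$ empty, so $|U_i|\geq\theta N$ for all $i$.

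Embed the vertices of $J$ in a degeneracy order. Let $v$ be the next vertex, let $i:=\phi(v)$, and let $Q$ list the images of its earlier neighbours. If $(i,Q)$ is not bad, choose $f(v)$ uniformly among the unused common neighbours of $Q$ in $U_i$. Otherwise add $v$ to $S$, and choose $f(v)$ uniformly among the unused vertices of $U_i$. Each choice is made from at least $\theta N/2$ vertices. So a given sequence $Q$ occurs at $v$ with probability at most $2^D(\theta N)^{-|Q|}$, and $\Pr(v\in S)\leq\eta$. Some outcome thus has $|S|\leq\eta\,\vv(J)$.
\end{proof}

\begin{lem}\label{l:pack}
For every $D$ there exists $C\geq1$ such that the following holds for all integers $K\geq2$ and $h\geq1$. Let $H$ be a $D$-degenerate graph with $\vv(H)\leq h$ whose components have at most $K^{-C}h$ vertices. Let $G$ be a non-null graph with $\vv(G)\leq Kh$ and
\[
\max\left(\dd(G),\ \delta(G)\Big(1-\frac{2h}{\vv(G)}\Big)\right)\geq c_*(H)+\frac{7h}K.
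\]
Then $H-X\preceq G$ for some set $X$ of at most $h/K$ vertices.
\end{lem}

\begin{proof}
Let $\rho:=K^{-C_0}$, $m:=K^{C_1}$ and $\theta:=8K/m$. Choose the integer $C_1=C_1(D)$ so large that $m\geq64K^2$, and that Lemma~\ref{l:embed}, with $D+1$ in place of $D$, has $\eta\leq\frac1{2K}$ for all $j\leq D+2$.

We first divide the components of $H$ into graphs $H_1,\dots,H_m$ such that, for all $i\in[m]$ and $x\in\X$,
\begin{equation}\label{e:split}
\vv(H_i)\leq\frac{2h}m,\qquad\cost_{H_i}(x)\leq\frac{\cost_H(x)+h/K}m.
\end{equation}
Assign the components independently and uniformly. A component $B$ contributes at most $8\vv(B)$ to each left side, so each has variance at most $\sum_B64\vv(B)^2\leq64K^{-C}h^2$. By Chebyshev's inequality, each of the $m(|\X|+1)$ conditions fails with probability at most $64K^{2-C}m^2$. So the division exists if $C=C(D)$ is large enough.

We embed $H_1,\dots,H_m$ in turn. At step $i$, let $R$ be the set of vertices of $G$ used so far, and let $G'$ be a subgraph of $G-R$ of maximum density. Stop if $\dd(G')<h/K$. Otherwise $\delta(G')\geq\dd(G')\geq h/K\geq\vv(G')/K^2$, and Lemma~\ref{l:cliques}, applied to $H$ and $G'$, provides a vector $x\in\X$.

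Take a partial colouring of $H_i$ of minimum cost for $x$. Replace each uncoloured vertex by two adjacent vertices, coloured $1$ and $2$. Replace each edge of $H_i$ by one edge between differently coloured representatives of its ends. The resulting graph $J$ is properly coloured and $(D+1)$-degenerate, and $\vv(J)\leq2\vv(H_i)\leq4h/m\leq\theta\vv(G')/2$.

Apply Lemma~\ref{l:embed} to $J$ and the $x$-cliques of $G'$. Let $Z$ be the image of $J$, and add $Z$ to $R$. After deleting at most $\eta\,\vv(J)\leq\vv(H_i)/K$ vertices, $H_i$ is a minor of $G'[Z]$. With prices taken in $G'$, \eqref{e:cheap} and \eqref{e:split} give
\[
\pi(Z)\leq\cost_{H_i}(x)\leq\frac{2c_*(H)+9h/K}m.
\]
Moreover $\pi(Z)\leq2|Z|$, $\frac{|Z|}{\vv(G')-|Z|}\leq\theta$, and $\theta|Z|\leq\frac{32Kh}{m^2}\leq\frac h{2Km}$. By \eqref{e:drop},
\[
\dd(G'-Z)\geq\dd(G')-\frac{\pi(Z)}2-\theta|Z|\geq\dd(G')-\frac{c_*(H)+5h/K}m.
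\]

If all $m$ steps are completed, the lemma follows. Suppose that the process stops early. Summing the losses in density gives $\dd(G)<c_*(H)+6h/K$. Also $|R|\leq2h$ and $\ee(G-R)\leq\vv(G)h/K$. Counting the edges with an end outside $R$, we get
\[
\ee(G)\geq\delta(G)(\vv(G)-2h)-\vv(G)h/K.
\]
Hence $\delta(G)(1-2h/\vv(G))<c_*(H)+7h/K$ as well, contrary to the hypothesis.
\end{proof}

\section{Connectivity and the proof of Theorem~\ref{t:upper}}\label{s:connect}

To reach a small, highly connected host graph we use two known results. Part~(i) below is Mader's argument~\cite{Mader68}, in the form given in \cite[Lemma~6.3]{HNW22}. Part~(ii) is a special case of \cite[Lemma~6.2]{HNW22}.

\begin{lem}\label{l:known}
Let $d$ and $k$ be positive integers.
\begin{itemize}
\item[(i)] If $\dd(G)\geq d\geq2k$, then $G$ has a minor $G_1$ with $\kappa(G_1)\geq k$ and $d-k\leq\dd(G_1)\leq d$, in which each edge lies in at least $d$ triangles.
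\item[(ii)] Let $A\geq5$ and $d\geq9Ak$. Suppose that $\vv(G_1)\geq Ad$, $\kappa(G_1)\geq3Ak$, $\dd(G_1)\leq d$, and each edge of $G_1$ lies in at least $d$ triangles. Then $G_1$ has a minor $G'$ with $Ad\leq\vv(G')\leq2(A+1)d$, $\kappa(G')\geq k$ and $\delta(G')\geq d-3Ak$.
\end{itemize}
\end{lem}

The last ingredient is a small reserved set from which deleted vertices of $H$ can be restored, whatever their degrees. Reserved sets are used to restore edges in \cite{Tho01} and \cite[Lemma~6.5]{HNW22}, and small connected dominating sets serve as branch sets in \cite{KO05}.

\begin{lem}\label{l:hubs}
Let $D\geq1$, $K\geq100D$ and $h\geq K^7$ be integers. Let $G$ be a graph with $\vv(G)\leq Kh$ and $\kappa(G)\geq2h/K$. Then there exists $Z\subseteq V(G)$ with $|Z|\leq h/K$ and the following property. If $\ee(H)\leq Dh$, and $H-X\preceq G-Z$ for some set $X$ of at most $h/K^7$ vertices, then $H\preceq G$.
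\end{lem}

\begin{proof}
Let $N:=\vv(G)$ and $L:=\lfloor h/(6K^6)\rfloor$. Then $L-1\geq h/(12K^6)$. Since $12K^{14}e^{-K}\leq1$ and $K\geq48D$,
\begin{equation}\label{e:hubs}
K^7e^{-K}N\leq L-1\qquad\text{and}\qquad Dh/K^7\leq L/4.
\end{equation}
A set \emph{misses} a vertex if it contains no neighbour of that vertex. A \emph{hub} is a connected set of at most $3K^5$ vertices that misses at most $e^{-K}N$ vertices of $G$.

We find $L$ disjoint hubs greedily. The hubs already chosen occupy at most $h/(2K)$ vertices. So the rest of $G$ induces a connected graph $G'$, in which every vertex of $G$ has at least $h/K\geq N/K^2$ neighbours. By averaging, for each $S\subseteq V(G)$ some vertex of $G'$ has at least $|S|/K^2$ neighbours in $S$. Making $K^3$ such choices gives a set that misses at most $e^{-K}N$ vertices. A shortest path in $G'$ has at most $3K^2$ vertices, because the neighbourhoods of every third vertex on it are disjoint. Joining the chosen vertices to one of them by shortest paths gives the next hub.

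Call a vertex \emph{poor} if more than $L/K^7$ of the $L$ hubs miss it. There are at most $K^7e^{-K}N\leq h/(2K)$ poor vertices. Let $Z$ consist of the hubs and the poor vertices. By \eqref{e:hubs}, each hub is non-adjacent to at most $(L-1)/K^7$ other hubs.

Take branch sets for $H-X$ in $G-Z$. Assign distinct hubs to the vertices of $X$ uniformly at random, which is possible since $|X|\leq L/4$. For each edge of $H$ with an end in $X$, the two branch sets are non-adjacent with probability at most $K^{-7}$. So we can fix an assignment in which at most $Dh/K^7\leq L/4$ edges of $H$ are not represented.

Treat these edges one at a time. At most $L/2$ hubs are in use at any stage, and each branch set is non-adjacent to at most $L/K^7$ unused hubs. So some unused hub is adjacent to both branch sets of the edge. Add it to one of them. At the end we have an $H$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
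Put
\[
A:=\lceil32/\eps\rceil,\qquad K:=\max(100D,\lceil72A/\eps\rceil),\qquad K':=3K^7.
\]
Let $D':=D$ if $H$ is assumed $D$-degenerate, and $D':=2DK'$ otherwise. Let $\delta:=(K')^{-C}$, where $C$ is given by Lemma~\ref{l:pack} for $D'$. In the degenerate case, $\delta$ is at least a power of $\eps$ whose exponent depends only on $D$.

Let $H$ be $\delta$-separable with $h$ vertices and $\dd(H)\leq D$. Then $h\geq1/\delta\geq K^7$. Let $X_0$ be a set witnessing separability. In the general case, add to $X_0$ all vertices of degree greater than $D'$, of which there are at most $h/K'$. Then $|X_0|\leq2h/K'$, and $H_0:=H-X_0$ is $D'$-degenerate with components of order at most $\delta h$.

Let $\dd(G)\geq c_*(H)+\eps h$. We show that $H\preceq G$. Put $d:=\lfloor c_*(H)+\eps h\rfloor$ and $k:=\lceil2h/K\rceil$. Then $h/2\leq d\leq2h$ and $3Ak\leq9Ah/K\leq\eps h/8$, so $d\geq9Ak$. Apply Lemma~\ref{l:known}(i) with $3Ak$ in place of $k$. If the resulting minor has at least $Ad$ vertices, apply Lemma~\ref{l:known}(ii) to it. We obtain a minor $G'$ of $G$ with $\vv(G')\leq2(A+1)d\leq Kh$ and $\kappa(G')\geq2h/K$, such that either
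\[
\dd(G')\geq d-\eps h/8,\qquad\text{or}\qquad\vv(G')\geq Ah/2\ \text{ and }\ \delta(G')\geq d-\eps h/8.
\]

Take $Z\subseteq V(G')$ from Lemma~\ref{l:hubs}, and let $G'':=G'-Z$. Since $1\leq h/K\leq\eps h/72$,
\[
d_0:=d-\frac{\eps h}8-\frac hK\geq c_*(H)+\frac{3\eps h}4.
\]
In the first case $\dd(G'')\geq d_0$. In the second case $\delta(G'')\geq d_0$ and $\vv(G'')\geq Ah/4$, so
\[
\delta(G'')\Big(1-\frac{2h}{\vv(G'')}\Big)\geq d_0\Big(1-\frac\eps4\Big)\geq c_*(H)+\frac{\eps h}4.
\]
As $c_*(H_0)\leq c_*(H)$ and $7/K'\leq\eps/4$, Lemma~\ref{l:pack} applies in both cases to $H_0$ and $G''$, with parameters $D'$ and $K'$. Thus $H-X\preceq G'-Z$ for a set $X\supseteq X_0$ with $|X|\leq3h/K'=h/K^7$. By the choice of $Z$, we conclude that $H\preceq G'\preceq G$.
\end{proof}

\end{document}
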